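# The van der Geer–Schoof conjecture and a sharp Clifford theorem for number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Geer and Schoof conjectured in 1998 that, for a Galois number field, the function $h^0$ on the Arakelov class group is largest at the trivial class. We disprove this with an explicit $S_3$-field of degree 6. We then prove the conjecture for all totally real and CM Galois fields, and hence for all abelian fields. Finally, we prove an arithmetic Clifford theorem with the optimal constant for every number field.

## 1. Introduction

Let $F$ be a number field of degree $n$ and discriminant $\Delta$. An Arakelov divisor $D=(I,a)$ consists of a fractional ideal $I$ and positive numbers $a_\sigma=a_{\bar\sigma}$, indexed by the $n$ embeddings $\sigma:F\to\mathbb C$. Put

$$\|x\|_D^2=\sum_\sigma a_\sigma|\sigma x|^2,\qquad \deg D=-\log N(I)-\tfrac12\sum_\sigma\log a_\sigma,\qquad h^0(D)=\log\sum_{x\in I}e^{-\pi\|x\|_D^2}.$$

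We write $O_F$ for the trivial divisor $(O_F,1)$, and $\mathrm{Pic}^0_F$ for the compact group of classes of degree zero. Van der Geer and Schoof [GS] proposed $h^0$ as the analogue of the dimension of a Riemann–Roch space. It satisfies

$$h^0(D)-h^0(\kappa-D)=\deg D-\tfrac12\log|\Delta|,\tag{RR}$$

where $\kappa$ is the canonical divisor, of degree $\log|\Delta|$. Price [P] showed that $h^0$ is the degree-zero part of a numerical cohomology theory with long exact sequences.

On a curve, two further facts are basic. The trivial class has the most sections in degree zero, and special divisors satisfy Clifford's inequality. Van der Geer and Schoof asked for analogues of both [GS, §5].

**Conjecture (van der Geer–Schoof).** *If $F$ is Galois over $\mathbb Q$ or over an imaginary quadratic field, then $h^0$ attains its maximum on $\mathrm{Pic}^0_F$ at the trivial class.*

For Clifford's theorem they proposed to show that $h^0(D)+h^0(\kappa-D)$ is largest at $D=O_F$. By (RR), in the special range this reads

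$$h^0(D)\le \tfrac12\deg D+h^0(O_F)\qquad(0\le\deg D\le\log|\Delta|).\tag{Cl}$$

**Previous results.** The conjecture was proved for:

- quadratic fields, by Francini [Fr];
- quadratic extensions of imaginary quadratic fields, by Tran [T];
- cyclic cubic fields, by Tran and Tian [TT];
- imaginary cyclic sextic fields, by Tran, Tian and Feaver [TTF].

All these fields have unit rank at most 2. Groenewegen [Gr] proved (Cl) with a constant of order $n\log n$ in place of $h^0(O_F)$.

**New results.**

**Theorem A.** *The conjecture is false. Let $F$ be the splitting field of $X^3-X^2-X-1$, which is Galois over both $\mathbb Q$ and $\mathbb Q(\sqrt{-11})$. There is a class $D\in\mathrm{Pic}^0_F$ of order 3 with $h^0(D)>h^0(O_F)$.*

**Theorem B.** *Let $F$ be a totally real or CM field of degree $n\ge4$.*

1. *If $F$ is Galois over $\mathbb Q$ or over an imaginary quadratic field, the trivial class is the unique maximum point of $h^0$ on $\mathrm{Pic}^0_F$.*
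2. *Without any Galois hypothesis, every maximum point has the form $(O_F,a)$ with $|a_\sigma-1|\le Ce^{-3n/2}$ for all $\sigma$. Here $C$ is an absolute constant.*

**Theorem C.** *Let $F\ne\mathbb Q$ be any number field, and let $M_F$ be the maximum of $h^0$ on $\mathrm{Pic}^0_F$. Then*

$$h^0(D)\le\tfrac12\deg D+M_F\qquad(0\le\deg D\le\log|\Delta|),$$

*with strict inequality if $0<\deg D<\log|\Delta|$. Moreover $M_F\le\frac n2e^{1-(\pi-1/2)n}$.*

The constant $M_F$ is optimal, as one sees in degree zero. Combining these theorems with [Fr] and [TT] for $n\le3$ gives the following.

**Corollary.** *The conjecture and inequality (Cl) hold for every totally real or CM Galois field. In particular they hold for every abelian number field.*

Groups of order at most 5 are abelian. So the corollary and [T] show that 6 is the least degree of a counterexample. We do not determine whether there are infinitely many counterexamples.

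All numerical inequalities below are evaluations of elementary functions and can be checked on a calculator.

## 2. Notation and a tail bound

Let $D=(I,a)$ have degree zero, and let $w\ge2$ be the number of roots of unity in $F$. For $0\ne x\in I$ put $q(x)=(a_\sigma|\sigma x|^2)_\sigma$. Let $Q(D)$ be the set of these vectors. For $q=q(x)$ define

$$N(q)=\prod_\sigma q_\sigma^{1/2}=N(xI^{-1}),\qquad t(q)=\sum_\sigma(q_\sigma-1),\qquad r(q)=\frac{\#\{y\in I:q(y)=q\}}{w}.$$

Both $N(q)$ and $r(q)$ are positive integers. Since $y-1\ge\log y$,

$$t(q)\ge2\log N(q)\ge0.\tag{1}$$

In particular $\|x\|_D^2\ge n$ for $x\neq0$. We have

$$e^{h^0(D)}=1+we^{-\pi n}S(D),\qquad\text{where}\quad S(D)=\sum_{q\in Q(D)}r(q)e^{-\pi t(q)}.$$

So on $\mathrm{Pic}^0_F$ it suffices to compare values of $S$. Note that $S(O_F)\ge1$.

The next lemma uses a device of Skoruppa [Sk] and Banaszczyk [Ba].

**Lemma 1.** *Let $\deg D=0$.*

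*(a) For $b\ge\frac12$ and $t_0>0$,*
$$\sum_{t(q)\ge t_0}r(q)e^{-bt(q)}\le\frac n{2t_0}\,e^{n/2-(b-1/2)t_0}.$$

*(b) For $1<s\le2b$,*
$$\sum_{0\ne x\in I}e^{-b\|x\|_D^2}\le\frac{e^{-(b-s/2)n}}{s-1}.$$

*Proof.* By Poisson summation, $s^{n/2}\sum_{x\in I}e^{-s\|x\|_D^2/2}$ increases with $s$. Differentiating gives

$$\sum_{x\ne0}\Big(\frac{s\|x\|_D^2}{n}-1\Big)e^{-s\|x\|_D^2/2}\le1.$$

Since $\|x\|_D^2\ge n$, this implies (b). For $s=1$ it gives $\sum_q r(q)\,t(q)e^{-t(q)/2}\le ne^{n/2}/w$. All terms are nonnegative and $w\ge2$, so (a) follows. ∎

## 3. Proof of Theorem A

The polynomial $f=X^3-X^2-X-1$ has discriminant $-44$ and one real root,

$$\tau=1.8392867552\ldots$$

Its splitting field $F$ has Galois group $S_3$ and contains $\mathbb Q(\sqrt{-11})$. Let $\tau_1,\tau_2,\tau_3\in F$ be the roots. Number the three complex places so that $\tau_i\mapsto\tau$ at the $i$-th place. Put $p(x)=(|x|_1^2,|x|_2^2,|x|_3^2)$, using ordinary complex absolute values. Since $\tau_1\tau_2\tau_3=1$, we have $p(\tau_1)=(\tau^2,\tau^{-1},\tau^{-1})$.

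We abbreviate $[i,j,k]=(\tau^i,\tau^j,\tau^k)$.

**Lemma 2.** *The values of $p$ on $O_F^\times$ are exactly the $[i,j,k]$ with $i,j,k\in\mathbb Z$ and $i+j+k=0$.*

*Proof.* Each coordinate of $p(\varepsilon)$, for a unit $\varepsilon$, is a positive unit of the real field $\mathbb Q(\tau)$. This cubic field has discriminant $-44$, because Minkowski's bound excludes $-11$.

Artin's inequality [Mi, Ch. 5] says that a unit $\eta>1$ of a cubic field with negative discriminant $d$ satisfies $|d|<4\eta^3+24$. Here it gives $\eta^3>5$, so $\eta^2>\tau$. Hence $\tau$ is the fundamental unit, and $p(\varepsilon)$ has the stated form.

Conversely, let $\varepsilon$ be a root of $X^2-\tau_1X+1$. It is an algebraic unit. Using $f(\tau_1)=0$ we find

$$\varepsilon^3+\varepsilon^{-3}=\tau_1^3-3\tau_1=(\tau_1-1)^2=2-\tau_1(1-\tau_1)^2=-\frac{\tau_2}{\tau_3}-\frac{\tau_3}{\tau_2}.$$

After possibly inverting $\varepsilon$, we have $\varepsilon^3=-\tau_2/\tau_3$. The identity $\varepsilon^3=(\tau_1^2-1)\varepsilon-\tau_1$ now shows that $\varepsilon\in F$. Moreover $p(\varepsilon)=[0,1,-1]$. The conjugates of $\varepsilon$ generate all the required triples. ∎

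**Lemma 3.** *Let $x\in O_F$ be a nonzero non-unit of norm at most 5. Then $x$ generates the ideal $(\tau_1-1)$, and $p(x)=\beta[i,j,k]$ with $i+j+k=-2$ and $\beta=(2\tau)^{2/3}=2.38297\ldots$*

*Proof.* The polynomial $f$ has no root modulo 3 or 5, so no ideal has norm 3 or 5. The prime 2 is inert in $\mathbb Q(\sqrt{-11})$, so every prime of $F$ above 2 has norm at least 4.

The identity $2=\tau_1^2(\tau_1-1)^3$ shows that $(\tau_1-1)$ has norm 4 and is the only prime above 2. It also gives $p(\tau_1-1)=\beta[-2,0,0]$. Now apply Lemma 2. ∎

By Kronecker's theorem, each triple in Lemmas 2 and 3 comes from exactly $w$ elements. A triple with coordinate sum $T$ has $t=2(T-3)$, so it contributes $e^{-2\pi(T-3)}$ to $S$.

**Upper bound at the trivial class.** If $T<5.38$, the norm is at most $(5.38/3)^3<6$. So Lemmas 2 and 3 describe all such elements.

- For units, all exponents are at most 2, because $\tau^3>6$. The triples $[2,1,-3]$ and $[2,2,-4]$ have $T>5.382$.
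- For non-units we need $\tau^i+\tau^j+\tau^k<2.26$ with $i+j+k=-2$. This leaves only the permutations of $[0,-1,-1]$.

The elements with $T\ge5.38$ are covered by Lemma 1(a), with $n=6$, $b=\pi$ and $t_0=4.76$.

| Triple | Permutations | $T$ | Total contribution is at most |
|---|---|---|---|
| $[0,0,0]$ | 1 | 3 | 1 |
| $[1,0,-1]$ | 6 | 3.38297577 | 0.540886 |
| $[1,1,-2]$ | 3 | 3.97417125 | 0.006590 |
| $[2,-1,-1]$ | 3 | 4.47035379 | 0.000292 |
| $[2,0,-2]$ | 6 | 4.67857351 | 0.000158 |
| $\beta[0,-1,-1]$ | 3 | 4.97417125 | 0.000013 |
| all others | | $\ge5.38$ | 0.000044 |

Therefore $S(O_F)\le1.547983$.

**Lower bound at another class.** Let $D=(O_F,a)$, where $a$ takes the values $\tau^{-2/3},\tau^{1/3},\tau^{1/3}$ at the three places. Then $\deg D=0$. Also $3D$ is principal, since $a^3=p(\tau_1^{-1})$.

The units now give all triples $\tau^{1/3}[i,j,k]$ with $i+j+k=-1$. Here $\tau^{1/3}=1.22522678\ldots$

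| Triple | Permutations | $T$ | Total contribution is at least |
|---|---|---|---|
| $\tau^{1/3}[0,0,-1]$ | 3 | 3.11659590 | 1.441981 |
| $\tau^{1/3}[1,-1,-1]$ | 3 | 3.58582807 | 0.075603 |
| $\tau^{1/3}[1,0,-2]$ | 6 | 3.84094444 | 0.030438 |
| $\tau^{1/3}[1,1,-3]$ | 3 | 4.70399695 | 0.000067 |

Therefore $S(D)\ge1.548089>S(O_F)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $F$ is totally real or CM, and $n\ge4$. There is then an automorphism $x\mapsto\bar x$ of $F$ with $\sigma(x\bar x)=|\sigma x|^2$ for every $\sigma$.

We first show that the vectors in $Q(D)$ repel each other. This confines every maximum point to a small neighbourhood of the trivial class, which we then treat directly.

### 4.1. Repulsion

**Lemma 4.** *Let $\deg D=0$. Distinct $q,q'\in Q(D)$ satisfy $\prod_\sigma|q_\sigma-q'_\sigma|\ge1$. Moreover $r(q)\le N(q)$.*

*Proof.* Write $q=q(x)$ and $q'=q(y)$. Then $x\bar x-y\bar y$ is a nonzero element of $I\bar I$. Hence

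$$\prod_\sigma|q_\sigma-q'_\sigma|=N(I)^{-2}\,|N_{F/\mathbb Q}(x\bar x-y\bar y)|\ge1.$$

For the second claim, let $\mathfrak a=xI^{-1}$. The vector $q$ determines $\mathfrak a\bar{\mathfrak a}$. By Kronecker's theorem, $q$ and $\mathfrak a$ together determine $x$ up to a root of unity. So it suffices to count the possible $\mathfrak a$.

The exponent in $\mathfrak a$ of a prime $\mathfrak p=\bar{\mathfrak p}$ is determined. If $\mathfrak p\ne\bar{\mathfrak p}$ has exponent $k$ in $\mathfrak a\bar{\mathfrak a}$, the exponents of the pair $\mathfrak p,\bar{\mathfrak p}$ in $\mathfrak a$ can be chosen in $k+1\le N(\mathfrak p)^k$ ways. The product over all pairs is at most $N(\mathfrak a)$. ∎

We combine this with an inequality of Stieltjes, in the spirit of Schur's and Siegel's work on traces of totally positive integers [Si]. For $k\ge1$ put

$$P_k=\sum_{j=1}^k\big(j\log j+(j+3)\log(j+3)\big),\qquad \mu_k=e^{-P_k/(k(k+3))},\qquad c_k=k(k+3)\mu_k-k.$$

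**Lemma 5.** *Distinct positive reals $x_1,\dots,x_k$ satisfy*

$$\sum_i(x_i-1)\ge c_k+4\mu_k\sum_i\log x_i+2\mu_k\sum_{i<j}\log|x_i-x_j|.$$

*Proof.* The function

$$4\sum_i\log\xi_i+2\sum_{i<j}\log|\xi_i-\xi_j|-\sum_i\xi_i$$

attains a maximum on tuples of distinct positive reals. At a maximum, the critical point equations show that $g=\prod(X-\xi_i)$ satisfies $Xg''+(4-X)g'+kg=0$. So $g$ is the monic multiple of the Laguerre polynomial $L_k^{(3)}$.

Its zeros have sum $k(k+3)$ and product $\prod_{j\le k}(j+3)$. Its discriminant is $\prod_{j\le k}j^j(j+3)^{j-1}$ [Sz, §§6.7, 6.71]. The maximum is therefore $P_k-k(k+3)$. Substituting $\xi_i=x_i/\mu_k$ gives the claim. ∎

Direct evaluation gives $c_k\ge\gamma_k$, where:

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $\gamma_k$ | 0.236 | 0.588 | 1.008 | 1.468 | 1.957 | 2.467 | 2.991 | 3.527 | 4.073 |

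### 4.2. Away from the trivial class

**Proposition 6.** *If $\deg D=0$ and $S(D)\ge1$, then $D$ is equivalent to a divisor $(O_F,a)$ with $\prod a_\sigma=1$ and $\sum(a_\sigma-1)<0.06$.*

*Proof.* List $Q(D)$ as $q^{(1)},q^{(2)},\dots$ so that the weights $W_i=r(q^{(i)})e^{-\pi t(q^{(i)})}$ are nonincreasing.

Let $2\le k\le10$. Apply Lemma 5 to $q^{(1)}_\sigma,\dots,q^{(k)}_\sigma$ and sum over $\sigma$. By Lemma 4,

$$\sum_{i\le k}t(q^{(i)})\ge n\gamma_k+8\mu_k\sum_{i\le k}\log r(q^{(i)}).$$

Since $c_k>0$, we have $8\mu_k>8/13>1/\pi$. Hence

$$W_1\cdots W_k\le e^{-\pi n\gamma_k}\qquad(2\le k\le10).\tag{2}$$

*The first nine weights.* Suppose $W_1\le e^{-\pi\epsilon}$. Define $B_1=e^{-\pi\epsilon}$, and define $B_2,\dots,B_9$ by $B_1\cdots B_k=e^{-4\pi\gamma_k}$. Since $n\ge4$, inequality (2) shows that all partial sums of $\log(B_i/W_i)$ are nonnegative. As the $W_i$ are nonincreasing, summation by parts gives

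$$\sum_{i\le9}(B_i-W_i)\ge\sum_{i\le9}W_i\log(B_i/W_i)\ge0.$$

The table gives $e^{-4\pi\gamma_2}<0.0516$ and $B_3+\dots+B_9<0.027$. Thus

$$\sum_{i\le9}W_i\le e^{-\pi\epsilon}+0.0516\,e^{\pi\epsilon}+0.027.\tag{3}$$

*The remaining weights.* Suppose $W_{10}\le e^{-\pi\lambda n}$ with $\lambda\ge0.4$. Then $t(q^{(i)})\ge\lambda n$ for all $i\ge10$. Lemma 1(a) and $n\ge4$ give

$$\sum_{i\ge10}W_i\le\frac1{2\lambda}\,e^{2-(4\pi-2)\lambda}.\tag{4}$$

We now exclude two ranges of $W_1$.

- Suppose $W_1\le e^{-0.1\pi}$. By (2), $W_{10}^{10}\le e^{-4.073\pi n}$. So we may take $\epsilon=0.1$ and $\lambda=0.407$. Then (3) and (4) give $S(D)<0.829+0.124<1$.
- Suppose $e^{-0.1\pi}<W_1\le e^{-0.06\pi}$. By (2), $W_{10}^9\le e^{-\pi(4.073n-0.1)}$. So we may take $\epsilon=0.06$ and $\lambda=0.449$. Then $S(D)<0.918+0.072<1$.

Hence $W_1>e^{-0.06\pi}$. By (1) and Lemma 4, $W_1\le N(q^{(1)})^{1-2\pi}$. This forces $N(q^{(1)})=r(q^{(1)})=1$, and so $t(q^{(1)})<0.06$. Thus $q^{(1)}$ comes from a generator of $I$, and $D$ is equivalent to $(O_F,q^{(1)})$. ∎

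### 4.3. Near the trivial class

A vector $q\in Q(O_F)$ is the vector of conjugates of a totally positive algebraic integer $\alpha=x\bar x$. In particular $t(q)=\operatorname{Tr}_{F/\mathbb Q}\alpha-n$ is an integer. We use the following theorem of Smyth [Sm]; see also [Fl, Théorème 1].

> A totally positive algebraic integer $\alpha\ne1$ of degree $d$ has trace greater than $1.77d$, unless it is a root of one of
> $$X^2-3X+1,\quad X^3-5X^2+6X-1,\quad X^4-7X^3+13X^2-7X+1,\quad X^4-7X^3+14X^2-8X+1.$$

Call these 13 roots *exceptional*. For $q\in Q(O_F)$, write $u_\sigma=q_\sigma-1$ and define $A(q)\ge0$ by

$$A(q)^2=\sum_{u_\sigma>0}u_\sigma^2+\frac43\sum_{u_\sigma<0}u_\sigma^2.$$

We abbreviate $r(q),t(q),A(q)$ to $r,t,A$.

Let $\chi(y)=y-\log(1+y)$. Since $N(q)\ge1$, we have $\sum_\sigma\chi(u_\sigma)\le t$. The formula $\chi(y)/y^2=\int_0^1 s(1+sy)^{-1}ds$ shows that

$$y^2/\chi(y)\ \text{ increases on }(-1,\infty),\text{ equals }2\text{ at }y=0,\text{ and is less than }\tfrac83\text{ at }y=\tfrac12.\tag{5}$$

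**Lemma 7.** *We have $\displaystyle\sum_{q\in Q(O_F),\ q\ne1}r\,e^{-\pi(t-\sqrt{0.12}\,A)}\le0.18$.*

*Proof.* **Exceptional terms.** These $\alpha$ are units, so $r=1$. If $\alpha$ has degree $d$, then $d\mid n$ and $t=(d-1)n/d$.

The sums of $(\alpha-1)^2$ over the roots of the four polynomials are $3,6,13,11$ respectively. At most $d-1$ roots lie in $(0,1)$, and each of those has $(\alpha-1)^2<1$. It follows that:

- the two quadratic numbers have $t\ge2$ and $A^2\le10t/3$;
- the other eleven have $t\ge3$ and $A^2\le14t/3$.

Their total contribution is at most

$$2e^{-\pi(2-\sqrt{0.8})}+11e^{-\pi(3-\sqrt{1.68})}<0.115.$$

If $n=5$ there are no exceptional terms.

**Other terms.** Here $t>0.77n$, so $t\ge4$. Let $B>0$ solve $\chi(B)=t$. Then $B\ge t$, so $B^2/t\ge\frac83$. Also $u_\sigma\le B$ for all $\sigma$. By (5),

$$A^2\le\frac{B^2}{t}\sum_\sigma\chi(u_\sigma)\le B^2.$$

The tangent bound $\log(1+B)\le\log7+(B-6)/7$ gives $B\le\frac76t+1.271$. Hence

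$$e^{-\pi(t-\sqrt{0.12}\,A)}\le4e^{-1.87t}.$$

By Lemma 1(a), these terms contribute at most $(2n/t_0)\,e^{n/2-1.37t_0}$, where $t_0$ is any lower bound for their values of $t$. This gives:

| $n$ | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|
| $t_0$ | 4 | 4 | 5 | $0.77n$ |
| bound | 0.062 | 0.128 | 0.052 | 0.054 |

In every case the total is less than $0.18$. ∎

**Proposition 8.** *Let $D=(O_F,a)$ with $\prod a_\sigma=1$. Put $z_\sigma=a_\sigma-1$ and $E=\sum z_\sigma$, and suppose $E\le0.06$. Then*

$$e^{\pi E}S(D)-S(O_F)\le3E-\pi\sum_{q\in Q(O_F)}re^{-\pi t}\langle u,z\rangle.\tag{6}$$

*Proof.* We have $E=\sum\chi(z_\sigma)$ and $\chi(\frac12)>0.06$. So $z_\sigma<\frac12$ for all $\sigma$. By (5), $z_\sigma^2\le\frac83\chi(z_\sigma)$ always, and $z_\sigma^2\le2\chi(z_\sigma)$ when $z_\sigma\le0$.

Only coordinates where $u_\sigma$ and $z_\sigma$ have opposite signs contribute positively to $-\langle u,z\rangle$. So Cauchy–Schwarz gives

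$$-A\sqrt{2E}\le\langle u,z\rangle\le A\sqrt{8E/3}.\tag{7}$$

Put $\ell=\pi\langle u,z\rangle$ and $\psi(y)=e^y-1-y$. Since $\sum_\sigma(a_\sigma q_\sigma-1)=E+t+\langle u,z\rangle$,

$$e^{\pi E}S(D)-S(O_F)=\sum_q re^{-\pi t}\big(\psi(-\ell)-\ell\big).$$

Let $Y=\pi\sqrt{0.12}\,A$ and $\rho=\sqrt{E/0.06}\le1$. We bound $\psi(-\ell)$ using (7).

- If $\ell\le0$, then $\psi(-\ell)\le\psi(\rho Y)\le\rho^2e^Y$.
- If $\ell>0$, then $\psi(-\ell)\le\ell^2/2\le\frac23\rho^2Y^2\le\rho^2e^Y$.

For $q=1$ we have $\ell=0$. Lemma 7 therefore gives $\sum re^{-\pi t}\psi(-\ell)\le0.18\rho^2=3E$. ∎

### 4.4. Conclusion

Suppose $\deg D=0$ and $S(D)\ge S(O_F)$. By Proposition 6 we may assume that $D$ is as in Proposition 8. The left side of (6) is at least $(e^{\pi E}-1)S(O_F)\ge\pi E$. Hence

$$(\pi-3)E\le-\pi\sum_q re^{-\pi t}\langle u,z\rangle.\tag{8}$$

*Part 1.* Under either Galois hypothesis, $\operatorname{Aut}(F)$ acts transitively on the infinite places. It also permutes $Q(O_F)$, preserving $r$ and $t$. So $\sum_q re^{-\pi t}u_\sigma$ is independent of $\sigma$, and its value is

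$$m=\frac1n\sum_q re^{-\pi t}\,t\ge0.$$

The right side of (8) equals $-\pi mE\le0$. Thus $E=\sum\chi(z_\sigma)=0$, and $D$ is trivial.

*Part 2.* By (7) and (8),

$$\sqrt E\le\frac{\pi\sqrt2}{\pi-3}\sum_{q\ne1}re^{-\pi t}A.$$

There are at most 13 exceptional terms, and they contribute $O(\sqrt n\,e^{-\pi n/2})$. The other terms have $t>0.77n$ and $A=O(e^{0.01t})$. By Lemma 1(a) with $b=\pi-0.01$, they contribute $O(e^{-1.52n})$. All implied constants are absolute. Hence $|z_\sigma|\le\sqrt{8E/3}=O(e^{-3n/2})$. ∎

## 5. Proof of Theorem C

Now let $F$ be any number field with $n\ge2$. Lemma 1(b), with $b=\pi$ and $s=1+2/n$, gives the stated bound on $M_F$.

For real $d$, let $D[d]$ be obtained from $D$ by multiplying every $a_\sigma$ by $e^{-2d/n}$. This raises the degree by $d$. Put

$$\Phi(d)=\max_{D\in\mathrm{Pic}^0_F}h^0(D[d])-\frac d2,\qquad \Lambda=\log|\Delta|,\qquad \delta=\frac n2\log2.$$

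The function $\Phi$ is continuous by compactness, and $\Phi(0)=M_F$. By (RR), $\Phi(\Lambda-d)=\Phi(d)$. We must show that $\Phi(d)<\Phi(0)$ for $0<d<\Lambda$.

**Step 1: $\Phi(d)<\Phi(0)$ for $0<d\le\delta$.** Fix $D$ of degree zero and put

$$G(d)=\sum_{0\ne x\in I}\exp\big(-\pi e^{-2d/n}\|x\|_D^2\big).$$

Write a summand as $e^{-v}$. Its second derivative in $d$ is $(2/n)^2(v^2-v)e^{-v}$. On $[0,\delta]$ we have $v\ge\pi n/2>1$, so $G$ is convex there.

Lemma 1(b), with $b=\pi/2$ and $s=2$, gives

$$G(\delta)\le e^{-(\pi/2-1)n}\le e^{2-\pi}<\tfrac12\log2\le\frac\delta2.$$

Consequently

$$h^0(D[d])-h^0(D)\le G(d)-G(0)\le\frac d\delta\,G(\delta)<\frac d2.$$

Choosing $D$ to attain the maximum that defines $\Phi(d)$ proves the claim.

**Step 2: $2\Phi(d)\le\Phi(d-\delta)+\Phi(d+\delta)$ for all $d$.** Let $D$ be any divisor and $L$ its lattice. For $x,y\in L$ and $z=x+y$,

$$\|x\|^2+\|y\|^2=\tfrac12\|z\|^2+2\|x-z/2\|^2.$$

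By Poisson summation, a Gaussian sum over a translate of a lattice is at most the sum over the lattice itself. Therefore

$$e^{2h^0(D)}=\sum_{z\in L}e^{-\pi\|z\|^2/2}\sum_{x\in L}e^{-2\pi\|x-z/2\|^2}\le e^{h^0(D[\delta])}\,e^{h^0(D[-\delta])}.$$

This proves the claim. In the language of [P], it is numerical exactness for the sequence $0\to\sqrt2L\to L\oplus L\to L/\sqrt2\to0$.

**Step 3.** Suppose $\Phi(d)\ge\Phi(0)$ for some $d\in(0,\Lambda)$. Then $\Phi$ attains its maximum over $[0,\Lambda]$ at an interior point $d_0$.

By Step 1 and symmetry, every interior maximum point lies in $(\delta,\Lambda-\delta)$. Step 2 then shows that $d_0-\delta$ is also an interior maximum point. Repeating this, $d_0-k\delta$ lies in $(0,\Lambda)$ for every $k\ge0$, which is impossible. ∎
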